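\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{\mathbb Z}

\title[The order problem and the Burnside problem for class transpositions]
{The Class Transposition Group Has an Undecidable Order Problem and Contains a Group of Burnside Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group \(\CT(\Z)\) generated by all class transpositions
contains an infinite periodic subgroup generated by three involutions.
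This answers Question~19.46 in the Kourovka Notebook. We also prove that
the order problem in \(\CT(\Z)\) is undecidable. More precisely, for every
sufficiently large fixed \(k\), no algorithm decides whether a product of
\(k\) class transpositions has finite order, whether it has only finite
cycles, or whether its factors generate a finite group. In particular,
Question~21.74(b) has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

In 2010, S.~Kohl \cite{K} defined the group \(\CT(\Z)\) and proved that it
is simple. Its generators are the class transpositions
\(\tau_{r_1(m_1),r_2(m_2)}\), each of which exchanges two disjoint residue
classes of the integers. For a set \(\mathcal P\) of odd primes, the class
transpositions whose moduli have all their prime divisors in
\(\mathcal P\cup\{2\}\) generate a subgroup \(\CT_{\mathcal P}(\Z)\). This
subgroup is finitely generated when \(\mathcal P\) is finite, and
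\(\CT_{\varnothing}(\Z)\) is isomorphic to Thompson's group \(V\)
\cite{K-Collatz}.

Several of Kohl's questions in the Kourovka Notebook \cite{Kour} concern
torsion and finite orbits in \(\CT(\Z)\). Question~18.48 asks whether the
products of two class transpositions have only finitely many different
orders. V.~G.~Bardakov and A.~L.~Iskra settled this for horizontal class
transpositions \cite{B} and for several families of slanted ones
\cite{BI-slanted}. In 2026, Iskra \cite{I} gave the complete answer: a
finite order of such a product divides \(840\). He also found a finite
criterion for the order to be infinite.

For arbitrary elements and subgroups, Kohl posed Question~19.46:
\emph{does \(\CT(\Z)\) have finitely generated infinite periodic
subgroups?} Such groups are said to be of Burnside type. He also posed
Question~21.74(b): \emph{is it algorithmically decidable whether a given
element of \(\CT(\Z)\) has only finite cycles?} Question~18.47(a) asks the
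same about the orbits of a group generated by three class transpositions.

In the subgroup \(V\), torsion is well understood. The order of an element
is computable \cite{Higman}, and finitely generated periodic subgroups are
finite \cite{Rover}. On the other hand, J.~Belk and C.~Bleak \cite{BB}
proved that the order problem is undecidable in the Brin--Thompson group
\(2V\). They used the reversible Turing machines of J.~Kari and
N.~Ollinger \cite{KO}, with the two halves of the tape stored in two
independent coordinates. That encoding is not available in \(\CT(\Z)\),
where an affine map changes the \(p\)-adic digits of an integer for all
primes \(p\) at once. J.~H.~Conway's encoding of counters by exponents of
primes \cite{Conway} is available, but by itself it does not control
orders. Indeed, a loop that empties a counter runs for an arbitrarily long
time on suitable integers, whatever the machine does on its intended input.

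In this paper, we prove the following two results
(Theorems~\ref{thm:burnside} and~\ref{thm:order}).
\begin{enumerate}
\item \emph{The group \(\CT(\Z)\) contains an infinite periodic subgroup
generated by three involutions.}
\item \emph{Let \(H\) be a recursively enumerable set. For every
sufficiently large \(k\), there is an algorithm that assigns to each
\(j\geq0\) class transpositions \(\tau_1,\ldots,\tau_k\) such that}
\[
\begin{aligned}
j\in H&\quad\Longrightarrow\quad
\langle\tau_1,\ldots,\tau_k\rangle\ \text{is finite},\\
j\notin H&\quad\Longrightarrow\quad
\tau_1\cdots\tau_k\ \text{has an infinite cycle}.
\end{aligned}
\]
\end{enumerate}
The first result answers Question~19.46. The second shows that the order
problem and the finiteness problem in \(\CT(\Z)\) are undecidable, and it
answers Question~21.74(b). Thus, for a large fixed number of factors, there
is no effective criterion for infinite order, and the number \(840\) cannot
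be replaced even by a computable function of the moduli. We also obtain a
negative answer to the analogue of Question~18.47(a) for \(k\) generators.
The original case \(k=3\) is not settled here.

Both proofs use one construction. We arrange integers into trees and let
class transpositions walk around these trees. The main step multiplies an
integer \(x\) by a primitive root modulo \(p^2\), so that \(x+1\) regularly
becomes divisible by high powers of \(p\). After each step, the walk makes
a detour that counts these powers down by the same procedure, with the
roles of three primes permuted. A congruence between nested detours then
forces every long walk, from any starting integer, to contain a long
complete detour. The idea of interrupting long loops by recursive calls is
due to P.~K.~Hooper \cite{Hooper} and also underlies \cite{KO}; what is new
here is its arithmetic realization. Walking around a tree is a standard
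device in reversible computation \cite{LMT}. To obtain periodicity, we make
the detours symmetric and apply the reflection argument of V.~Nekrashevych
\cite{N}. To obtain undecidability, we run a counter machine in every
detour and use an estimate for linear forms in \(p\)-adic logarithms.

The paper is organized as follows. Section~\ref{sec:graph} defines the
contour graph of a forest. Section~\ref{sec:arithmetic} introduces
arithmetic forests, proves the key lemma on their branches, and realizes
their contour graphs by class transpositions. Section~\ref{sec:symmetric}
constructs a forest with symmetric subtrees, and
Section~\ref{sec:periodicity} proves a criterion for periodicity.
Section~\ref{sec:machine} associates forests with a counter machine.
Section~\ref{sec:main-result} deduces the main theorems and shows by an
example that products of three class transpositions already have infinitely
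many finite orders.

\section{The contour graph of a forest}
\label{sec:graph}

Let \(Y\) be a set, whose elements are called \textit{sites}, and let
\(f_1,f_2,f_3\) be partial maps from \(Y\) to \(Y\). When defined, the sites
\(f_1(y),f_2(y),f_3(y)\) are the \textit{left}, \textit{middle}, and
\textit{right children} of \(y\), and \(y\) is their \textit{parent}. Left
and right children are called \textit{side children}. Some of the sites
without a middle child may be designated as \textit{cut sites}. These data
form a \textit{forest} if the following conditions hold:
\begin{enumerate}
\item[(F1)] for each site \(z\), there is at most one pair \((k,y)\) with
\(z=f_k(y)\);
\item[(F2)] no site is a proper descendant of itself.
\end{enumerate}
We write \(T(z)\) for the set consisting of \(z\) and all its descendants.

A \textit{branch} is a finite sequence of sites in which each term after
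the first is a child of the preceding one. It is a \textit{chain} if all
these children are middle children. We say that a forest \textit{has long
chains} if, for each \(\ell\), every sufficiently long branch contains
\(\ell\) consecutive terms that form a chain.

The \textit{contour graph} \(\Gamma\) of a forest has the vertex set
\(Y\times\{0,\ldots,7\}\). The vertex \((y,j)\) is said to lie
\textit{over} \(y\). The \textit{edges of the first type} are
\[
(y,2j)\longrightarrow(y,2j+1),\qquad y\in Y,\quad 0\leq j\leq3.
\]
For each \(y\in Y\) and \(k\in\{1,2,3\}\), we add \textit{edges of the
second type} as follows. If \(z=f_k(y)\) is defined, we add
\begin{equation}
(y,2k-1)\longrightarrow(z,0),\qquad (z,7)\longrightarrow(y,2k).
\label{eq:child-edges}
\end{equation}
If \(f_k(y)\) is not defined, we add
\begin{equation}
(y,2k-1)\longrightarrow(y,2k),
\label{eq:empty-edge}
\end{equation}
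unless \(k=2\) and \(y\) is a cut site, in which case nothing is added.
An edge \((y,3)\to(y,4)\) is called a \textit{tip}.

By (F1), each vertex lies on exactly one edge of the first type and on at
most one edge of the second type. It has at most one incoming and at most
one outgoing edge. Throughout the paper, a \textit{path} has pairwise
distinct vertices. All edges of a path in \(\Gamma\) point in the same
direction, and we traverse the path in this direction. Note that a path can
enter the set of vertices over \(T(z)\) only at \((z,0)\) and can leave it
only from \((z,7)\).

\begin{lemma}
\label{lem:contour}
If a path leads from \((z,0)\) to \((z,7)\), then \(T(z)\) is finite and
contains no cut sites.
\end{lemma}

\begin{proof}
We use induction on the length of the path. Its second vertex is \((z,1)\).
Suppose that it has reached \((z,2k-1)\), where \(1\leq k\leq3\).

If \(z'=f_k(z)\) is defined, the next vertex is \((z',0)\). Since
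\(z\notin T(z')\), the path later passes through \((z',7)\) and \((z,2k)\).
By induction, \(T(z')\) is finite and contains no cut sites. If \(f_k(z)\)
is not defined, the path can continue only along the edge
\eqref{eq:empty-edge}. For \(k=2\), this means that \(z\) is not a cut
site.

In both cases the path goes on to \((z,2k+1)\). Taking \(k=1,2,3\) in turn
proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:long-path}
Suppose that the forest has long chains, and let \(\ell\geq1\). For every
sufficiently long path \(\pi\) in \(\Gamma\), there exist a chain
\(z_1,\ldots,z_\ell\) and \(k\in\{1,3\}\) such that, for each \(j\), the
path \(\pi\) contains a subpath from \((z_j,2k-1)\) to \((z_j,2k)\).
\end{lemma}

\begin{proof}
Eight vertices lie over each site, and the sites visited by \(\pi\) form a
tree of valency at most \(4\). Hence, if \(\pi\) is long enough, it has a
subpath \(\pi'\) that begins over a site \(y\) and ends over a site \(y'\)
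as far from \(y\) as we wish. The geodesic between \(y\) and \(y'\) in the
forest consists of two branches that share only their first term. The
longer one contains a chain \(z_0,z_1,\ldots,z_{\ell+1}\). Let
\(1\leq j\leq\ell\).

Suppose that the chain lies on the branch ending at \(y'\). Then
\(y\notin T(z_j)\) and \(y'\in T(z_{j+1})\). Therefore, \(\pi'\) passes
through \((z_j,0)\) and later through \((z_j,3)\). Between these vertices it
runs from \((z_j,1)\) to \((z_j,2)\), and we take \(k=1\).

Otherwise, \(y\in T(z_{j+1})\) and \(y'\notin T(z_j)\). Then \(\pi'\) passes
through \((z_j,4)\) and later through \((z_j,7)\), and we take \(k=3\).
\end{proof}

\section{Arithmetic forests}
\label{sec:arithmetic}

For integers \(0\leq r<m\), put \(r(m)=r+m\Z\). Given disjoint classes
\(r_1(m_1)\) and \(r_2(m_2)\), the \textit{class transposition}
\(\tau_{r_1(m_1),r_2(m_2)}\) exchanges \(r_1+m_1t\) with \(r_2+m_2t\) for
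all \(t\in\Z\) and moves no other integer. We write \(v_p\) for the
\(p\)-adic valuation on \(\mathbb Q\). Congruences between rational numbers
modulo powers of \(p\) are understood \(p\)-adically.

\subsection{Three primes}

Set
\[
p_0=3,\qquad p_1=5,\qquad p_2=11,
\]
with indices taken modulo \(3\). The number \(2\) is a primitive root modulo
\(9\), \(25\), and \(121\). Let \(K\) be a positive multiple of
\(660=\operatorname{lcm}(6,20,110)\). Then \(\xi^K\equiv1\pmod{p_i^2}\) for
every rational \(\xi\) with \(v_{p_i}(\xi)=0\). In particular,
\begin{equation}
\theta_i=2\left(\frac{p_{i+1}}{p_{i-1}}\right)^{K}
\label{eq:theta}
\end{equation}
satisfies \(\theta_i\equiv2\pmod{p_i^2}\). For \(t\geq1\), set
\(\nu_i(t)=v_{p_i}(2^t+1)\).

\begin{lemma}
\label{lem:primitive}
Let \(p=p_i\), and let \(\mu\) be a rational number with
\(\mu\equiv2\pmod{p^2}\).
\begin{enumerate}
\item Let \(x,u\) be integers not divisible by \(p\), and let \(v\geq1\).
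Among any \(p^{v+1}\) consecutive integers \(t\), there is one with
\(v_p(\mu^tx+u)=v\).
\item For every \(t\geq1\), we have \(v_p(\mu^t+1)=\nu_i(t)\leq t\). The
function \(\nu_i\) takes every positive integer value.
\end{enumerate}
\end{lemma}

\begin{proof}
A primitive root modulo \(p^2\) is a primitive root modulo every power of
\(p\). Thus \(\mu^tx\) runs through all invertible classes modulo
\(p^{v+1}\), including that of \(p^v-u\). This proves~(1).

For \(n\geq1\), the congruence \(\mu^t\equiv-1\pmod{p^n}\) holds if and only
if \(t\) is an odd multiple of \(p^{n-1}(p-1)/2\). This condition does not
involve \(\mu\), and it implies \(t\geq p^{n-1}\geq n\). The last assertion
follows from~(1).
\end{proof}

\subsection{Branches of arithmetic forests}

Let \(Q\) be a finite set of \textit{states}, each of which has a
\textit{level} in \(\Z/3\Z\). Consider a set of sites
\(Y\subseteq Q\times(\Z\setminus\{0\})\), together with partial maps
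\(f_1,f_2,f_3\) and a set of cut sites. The level of \((\sigma,x)\) is the
level of \(\sigma\). We call these data an \textit{arithmetic forest} if
the following conditions hold.
\begin{enumerate}
\item[(A1)] For some modulus \(R\), the set \(Y\), the set of cut sites, and
the domains of the maps \(f_k\) are unions of \textit{cells}
\(\{\sigma\}\times r(R)\). On each cell of its domain, \(f_k\) has the form
\((\sigma,x)\mapsto(\sigma',\alpha x+\beta)\), where \(\sigma'\),
\(\alpha>0\), and \(\beta\) are constant. On this cell,
\(\alpha x+\beta\geq0\) if and only if \(x\geq0\).
\item[(A2)] Condition (F1) holds, and passing from \((\sigma,x)\) to its
middle child increases \(v_2(x)\) by one.
\item[(A3)] There exist a positive integer \(N\) and a finite set
\(A\subset\Z\) with the following property. Let \((\sigma,x)\) be a site of
level \(i-1\), and let \((\sigma',x')\) be the \(t\)-th term of a chain
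whose first term is a side child of \((\sigma,x)\). Then \(\sigma'\) has
level \(i\), and
\[
x'=\lambda(Nx+u)
\]
for some \(u\in A\) and \(\lambda\in\mathbb Q\) such that
\begin{gather}
v_{p_{i-1}}(\lambda)=-Kt,\qquad v_{p_i}(\lambda)=0,\qquad
v_{p_{i+1}}(\lambda)=Kt,
\label{eq:valuations}\\
v_{p_i}(N\lambda u+u')<Kt\qquad\text{for all }u'\in A.
\label{eq:small}
\end{gather}
\end{enumerate}
The next lemma justifies the name and is the key to both main theorems.

\begin{lemma}
\label{lem:key}
An arithmetic forest is a forest that has long chains.
\end{lemma}

\begin{proof}
Split a branch into maximal chains, and let \(t_0,t_1,\ldots,t_n\) be the
numbers of their terms. Every chain except the initial one begins with a
side child of the last term of the preceding chain. We claim that
\begin{equation}
\min(t_{j-1},t_{j+1})<t_j,\qquad 2\leq j\leq n-1.
\label{eq:no-minimum}
\end{equation}

Let \(x_j\) be the integer in the last term of the \(j\)-th chain. By (A3),
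\[
x_j=\lambda_j(Nx_{j-1}+u_j),\qquad 1\leq j\leq n.
\]
Fix \(j\) with \(2\leq j\leq n-1\), let \(i\) be the level of the \(j\)-th
chain, and put \(p=p_i\). The neighbouring chains have levels \(i-1\) and
\(i+1\), so \eqref{eq:valuations} gives
\[
v_p(\lambda_{j-1})=Kt_{j-1},\qquad v_p(\lambda_j)=0,\qquad
v_p(\lambda_{j+1})=-Kt_{j+1}.
\]
The first equality implies \(v_p(x_{j-1})\geq Kt_{j-1}\). Since \(x_{j+1}\)
is an integer, the last one implies \(v_p(Nx_j+u_{j+1})\geq Kt_{j+1}\).
Hence the number
\[
N\lambda_ju_j+u_{j+1}=(Nx_j+u_{j+1})-N^2\lambda_jx_{j-1}
\]
has valuation at least \(K\min(t_{j-1},t_{j+1})\). Together with
\eqref{eq:small}, this proves \eqref{eq:no-minimum}.

By \eqref{eq:no-minimum}, the inequality \(t_{j-1}\geq t_j\) implies
\(t_j>t_{j+1}\). Thus \(t_1,\ldots,t_n\) consists of a strictly increasing
sequence followed by a strictly decreasing one. If all \(t_j\) are less
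than \(\ell\), then \(n<2\ell\), and the branch has fewer than \(2\ell^2\)
terms. So every branch with at least \(2\ell^2\) terms contains a chain of
\(\ell\) terms.

It remains to check (F2). A site that is a proper descendant of itself
gives arbitrarily long periodic branches. These contain arbitrarily long
chains, so they involve only middle children. This contradicts (A2).
\end{proof}

\subsection{Realization by class transpositions}

Identify \(Q\) with \(\{0,\ldots,|Q|-1\}\). The bijection
\begin{equation}
Q\times\Z\times\{0,\ldots,7\}\longrightarrow\Z,\qquad
(\sigma,x,j)\longmapsto8(|Q|x+\sigma)+j,
\label{eq:encoding}
\end{equation}
turns the vertices of the contour graph of an arithmetic forest into
integers. The class transposition
\[
a=\tau_{0(2),1(2)}
\]
exchanges the ends of every edge of the first type. It also pairs off the
integers that are not vertices.

The edges of the second type fall into finitely many \textit{families}. A
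family is obtained by fixing \(k\) and one of the three formulas in
\eqref{eq:child-edges} and \eqref{eq:empty-edge}, and letting \(y\) run
through a cell to which this formula applies.

\begin{lemma}
\label{lem:families}
The permutation that exchanges the ends of all edges of one family is a
class transposition. Distinct families give class transpositions with
disjoint supports.
\end{lemma}

\begin{proof}
Let \(y=(\sigma,r+Rt)\), \(t\in\Z\). If \(f_k\) is defined on this cell,
then \(f_k(y)=(\sigma',r'+R't)\), where \(r'=\alpha r+\beta\) and
\(R'=\alpha R\) are integers. The sign condition in (A1) for \(t=0\) and
\(t=-1\) gives \(0\leq r'<R'\). Consequently, under \eqref{eq:encoding}, the
ends of the edges of any family have the form \(r_1+m_1t\) and
\(r_2+m_2t\), where \(0\leq r_1<m_1\) and \(0\leq r_2<m_2\). These classes
are disjoint, because an edge of the second type leads from an odd integer
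to an even one. The last assertion holds because no vertex lies on two
edges of the second type.
\end{proof}

\section{A forest with symmetric subtrees}
\label{sec:symmetric}

In this section, \(K=660\), \(Q=\Z/3\Z\), and the state \(i\) has level
\(i\). Set \(q_0=7\), \(q_1=13\), \(q_2=17\), again with indices modulo
\(3\), and
\[
\mu_{i,\delta}=\theta_i\,(q_i^{\delta}q_{i+1})^K,\qquad\delta\in\{0,1\}.
\]
Then \(\mu_{i,\delta}\equiv2\pmod{p_i^2}\). Let
\[
Y=\{(i,x)\mid x\in2p_{i+1}q_{i+1}\Z,\ \ p_i\nmid x\}.
\]
There are no cut sites. Put \(\delta(i,x)=1\) if \(q_i\mid x\), and
\(\delta(i,x)=0\) otherwise. Define
\[
\begin{aligned}
f_1(i,x)&=\bigl(i+1,\ \mu_{i+1,0}(x+1)\bigr)&&\text{if }p_i^K\mid x+1,\\
f_2(i,x)&=\bigl(i,\ \mu_{i,\delta(i,x)}\,x\bigr)&&\text{if }p_{i-1}^K\mid x,\\
f_3(i,x)&=\bigl(i+1,\ \mu_{i+1,1}(x+1)\bigr)&&\text{if }p_i^K\mid x+1.
\end{aligned}
\]

\begin{lemma}
\label{lem:symmetric-forest}
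These data form an arithmetic forest.
\end{lemma}

\begin{proof}
A middle child is a site with the same value of \(\delta\) as its parent,
and its integer is divisible by \(4\). If \((i,x)\) is a site, then \(x+1\)
is coprime to \(2p_{i+1}q_{i+1}\). Hence a side child is a site whose
integer is not divisible by \(4\), with \(\delta=0\) for a left child and
\(\delta=1\) for a right child. Thus a child determines the map and the
multiplier that produced it, and therefore its parent. This gives (A2).

Condition (A1) holds with \(R=2\cdot7\cdot13\cdot17\cdot165^K\). For the
sign condition, note that \(x\) is even, so \(x<0\) implies \(x+1<0\).
Finally, (A3) holds with \(N=1\), \(A=\{1\}\), and
\(\lambda=\mu_{i,\delta}^{\,t}\), since Lemma~\ref{lem:primitive} gives
\(v_{p_i}(\lambda+1)\leq t<Kt\).
\end{proof}

We colour the edges of the second type of its contour graph \(\Gamma\) with
the colours \(0,1,2\). The tip over \((i,x)\) receives the colour
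\(v_{p_{i-1}}(x)\bmod3\). All other edges of the second type receive the
colour \(0\). At a tip we have \(v_{p_{i-1}}(x)<K\), so the colour is
constant on each family. The \textit{word} of a path is the sequence of
colours of its edges of the second type. The reversal of a word \(X\) is
denoted by \(\overline X\).

Define words \(W_i(v)\), \(v\geq0\), by induction on \(v\). If \(v<K\), let
\(W_i(v)\) be the one-letter word \(0\). If \(v\geq K\), put
\(w=\lfloor v/K\rfloor\), \(c=v\bmod3\), and
\begin{equation}
\begin{aligned}
U_i(w)&=0\,W_{i+1}(\nu_i(1))\;0\,W_{i+1}(\nu_i(2))\,\cdots\,
0\,W_{i+1}(\nu_i(w)),\\
W_i(v)&=U_i(w)\;c\;\overline{U_i(w)}.
\end{aligned}
\label{eq:words}
\end{equation}
The induction is valid because \(\nu_i(t)\leq t<v\) for \(t\leq w\). All the
words \(W_i(v)\) are palindromes.

\begin{lemma}
\label{lem:detour}
Let \(y=(i-1,x)\) be a site such that
\[
v=v_{p_{i-1}}(x+1)<v_{p_i}(x).
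\]
Then, for \(k\in\{1,3\}\), there is a path from \((y,2k-1)\) to \((y,2k)\),
and its word is \(W_i(v)\).
\end{lemma}

\begin{proof}
We use induction on \(v\). If \(v<K\), then \(f_k(y)\) is not defined, and
the path is a single edge of colour \(0\).

Let \(v\geq K\) and \(w=\lfloor v/K\rfloor\). The longest chain beginning
with \(f_k(y)\) consists of the sites
\[
z_t=(i,x_t),\qquad x_t=\mu^t(x+1),\qquad 1\leq t\leq w,
\]
where \(\mu=\mu_{i,0}\) for \(k=1\) and \(\mu=\mu_{i,1}\) for \(k=3\). The
tip over \(z_w\) has the colour \((v-Kw)\bmod3=v\bmod3\). We have
\[
x_t+1=\mu^tx+(\mu^t+1),\qquad
v_{p_i}(\mu^t+1)=\nu_i(t)\leq t<v<v_{p_i}(x).
\]
Therefore,
\[
v_{p_i}(x_t+1)=\nu_i(t)<Kt\leq v_{p_{i+1}}(x_t).
\]
By induction, there are paths from \((z_t,1)\) to \((z_t,2)\) and from
\((z_t,5)\) to \((z_t,6)\), both with the word \(W_{i+1}(\nu_i(t))\).

The path starting at \((y,2k-1)\) traverses the former paths for
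\(t=1,\ldots,w\), each preceded by an edge of colour \(0\). It then crosses
the tip over \(z_w\) and traverses the latter paths for \(t=w,\ldots,1\),
each followed by an edge of colour \(0\). It arrives at \((y,2k)\). Since
the words \(W_{i+1}(\nu_i(t))\) are palindromes, its word is \(W_i(v)\).
\end{proof}

Set \(Z_w=U_0(w)\) for \(w\geq1\). This word has at least \(2w\) letters.

\begin{proposition}
\label{prop:palindromes}
The graph \(\Gamma\) contains arbitrarily long paths. For all \(w\geq1\) and
\(c\in\{0,1,2\}\), the word of every sufficiently long path has the factor
\(Z_w\,c\,\overline{Z_w}\).
\end{proposition}

\begin{proof}
By the Chinese remainder theorem, sites as in Lemma~\ref{lem:detour} exist
for every \(v\geq1\). This proves the first assertion.

Fix \(v\geq1\) and apply Lemma~\ref{lem:long-path} with
\(\ell=v+11^{v+1}\) to a sufficiently long path \(\pi\). We obtain a chain
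\((i-1,\mu^tx)\), \(0\leq t<\ell\), where \(\mu\equiv2\pmod{p_{i-1}^2}\) and
\(v_{p_i}(\mu)=K\). For \(t\geq v\), we have \(v_{p_i}(\mu^tx)>v\). By
Lemma~\ref{lem:primitive}, one of these values of \(t\) also satisfies
\(v_{p_{i-1}}(\mu^tx+1)=v\). A path in \(\Gamma\) is determined by its first
and last vertices, so Lemma~\ref{lem:detour} shows that the word of \(\pi\)
has one of the factors \(W_0(v),W_1(v),W_2(v)\).

The function \(\nu_i\) takes every positive value. Hence, by
\eqref{eq:words}, for each \(v'\geq1\) the word \(W_{i+1}(v')\) is a factor
of \(W_i(v)\) for all sufficiently large \(v\). Applying this three times,
we see that
\[
W_0(Kw+c)=Z_w\,c\,\overline{Z_w}
\]
is a factor of each of \(W_2(v),W_1(v),W_0(v)\) when \(v\) is large enough.
\end{proof}

\section{A criterion for periodicity}
\label{sec:periodicity}

A \textit{coloured graph} is a graph with edges of two types in which each
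vertex lies on exactly one edge of the first type and on at most one edge of
the second type, and each edge of the second type has a colour \(0\), \(1\),
or \(2\). Directions of edges play no role in this section.

On the vertices of a coloured graph, let \(a\) exchange the ends of all
edges of the first type. For \(c\in\{0,1,2\}\), let \(b_c\) exchange the
ends of all edges of the second type whose colour is different from \(c\),
and fix the other vertices. Then \(b_2=b_0b_1\).

The following proposition is a finite version of Nekrashevych's periodicity
theorem \cite[Theorem~1.1]{N}, and the proof follows his argument. We give
it in full because his theorem concerns minimal actions on the Cantor set,
whereas our graph has finite components.

\begin{proposition}
\label{prop:periodicity}
Let \(\Gamma\) be a coloured graph with arbitrarily long paths, and let
\(Z_1,Z_2,\ldots\) be words whose lengths tend to infinity. Suppose that,
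for all \(w\) and \(c\), the word of every sufficiently long path in
\(\Gamma\) has the factor \(Z_w\,c\,\overline{Z_w}\). Then the group
\(\langle a,b_0,b_1\rangle\) of permutations of the vertices of \(\Gamma\)
is infinite and periodic.
\end{proposition}

\begin{proof}
The orbits of the group are the components of \(\Gamma\), so the group is
infinite.

For a word \(X\), let \(P(X)\) be the coloured path with the word \(X\)
whose first and last edges are of the first type. Put
\(P_{w,c}=P(Z_w\,c\,\overline{Z_w})\). Every sufficiently long path in
\(\Gamma\) contains a copy of \(P_{w,c}\). In particular, all the paths
\(P(Z_{w'})\) occur in \(\Gamma\), and hence \(P(Z_{w'})\) contains a copy
of \(P_{w,c}\) when \(w'\) is large. Since \(P_{w,c}\) is symmetric, it can
then be embedded in \(P(Z_{w'})\) in either direction.

Let \(g\) be a word of length \(m\geq1\) in \(a,b_0,b_1\). It acts on every
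coloured graph and moves each vertex along at most \(m\) edges. Call a
vertex of a path \(P\) \textit{interior} if its distance from both ends of
\(P\) exceeds \(m\). The image of an interior vertex under \(g\) does not
change when \(P\) is embedded in another coloured graph.

Consider pairs \((P,S)\), where \(P\) is one of the paths \(P_{w,c}\) and
\(S\) is a set of \(m\) consecutive interior vertices of \(P\). Say that
\(s\in S\) \textit{returns} if, for some \(n\geq1\), the vertices
\(g(s),\ldots,g^n(s)\) are interior and \(g^n(s)\in S\). Choose a pair with
the largest possible number of returning vertices. We show that all vertices
of \(S\) return.

Suppose that \(s\in S\) does not return. Then \(g(s)\notin S\). Embed \(P\)
in some \(P(Z_w)\) in such a direction that \(g(s)\) belongs to the set
\(D\) of vertices of \(P(Z_w)\) that come after \(S\). Let \(o\) be the last
vertex of \(P(Z_w)\), and let \(E=\{1,\gamma_0,\gamma_1,\gamma_2\}\) be the
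Klein four-group. Let \(a,b_0,b_1,b_2\) act on the finite set
\(\Xi=P(Z_w)\times E\) through the first coordinate, with the exception that
\[
b_c(o,\gamma)=(o,\gamma_c\gamma).
\]
Since \(g\) permutes \(\Xi\), there is a least \(n\geq1\) such that
\(g^n(s,1)\in S\times E\). Let \(\gamma\) be the second coordinate of this
point. We have \(g(s,1)\in D\times E\). Under \(g\), the first coordinate
moves by at most \(m\), so it cannot jump over \(S\). Therefore,
\[
g^j(s,1)\in D\times E,\qquad 0<j<n.
\]

Choose \(c\) such that \(\gamma\in\langle\gamma_c\rangle\). The action on
\(\Xi\) descends to \(P(Z_w)\times(E/\langle\gamma_c\rangle)\). This set
consists of two copies of \(P(Z_w)\), and the two copies of \(o\) are fixed
by \(b_c\) and exchanged by \(b_{c'}\) for \(c'\ne c\). Thus it is the path
\(P_{w,c}\) with its own action. Place \(P\) and \(S\) in the copy
corresponding to the trivial coset. Both copies of \(S\cup D\) consist of
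interior vertices of \(P_{w,c}\), so \(s\) returns in the pair
\((P_{w,c},S)\). Every vertex that returned in \((P,S)\) still returns. This
contradicts the choice of \((P,S)\).

Now take any copy of \((P,S)\) in \(\Gamma\). The first return map of \(g\)
is defined on all of \(S\) and is injective, so it permutes \(S\). Hence
every orbit of \(g\) that meets \(S\) is contained in \(P\).

Choose \(L\) such that every path with \(L\) vertices in \(\Gamma\) contains
a copy of \(P\). Let \(y\) be a vertex whose component has more than
\(2L+1\) vertices. Moving away from \(y\) for at most \(L\) steps in either
direction, we reach an end of the component or pass through a copy of
\((P,S)\). If the orbit of \(y\) under \(g\) meets one of these copies of
\(S\), it has at most \(L\) elements. Otherwise it cannot cross them, and it
has at most \(2L+1\) elements. Thus all cycles of \(g\) have length at most
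\(2L+1\), and \(g\) has finite order.
\end{proof}

\section{The forests of a counter machine}
\label{sec:machine}

\subsection{A reversible machine with long loops}

A \textit{counter machine} has \(d\) counters holding nonnegative integers
and a finite set \(S\) of states, including an initial state \(s_0\) and a
halting state. Every other state has one instruction. The instruction either
increments a counter and passes to a given state, or tests a counter. In a
test, a positive counter is decremented, and the next state depends on
whether the counter was positive. An increment, or one outcome of a test, is
called a \textit{transition}. Each transition is an injective partial map on
configurations. On input \(n\), the machine starts in the state \(s_0\) with
the counters \((n,0,\ldots,0)\). Every recursively enumerable set is the set
of inputs on which some counter machine halts \cite{Minsky}.

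Fix a recursively enumerable set \(H\) of nonnegative integers and a counter
machine \(M\) such that, for \(e\geq1\),
\begin{equation}
M\text{ halts on input }165^e
\quad\Longleftrightarrow\quad v_2(e)\in H.
\label{eq:halting}
\end{equation}
Number its transitions \(1,\ldots,m-1\), where \(m\geq2\).

We make \(M\) reversible by recording its history, as in
\cite{Bennett,Morita}. The machine \(M^*\) has the states
\((s,\varepsilon)\in S\times\{0,1\}\) and two additional counters
\(h_0,h_1\). On input \(n\), it starts in the state \((s_0,0)\) with the
counters \((n,0,\ldots,0)\). It halts when \(s\) is the halting state.
Otherwise it makes one of the following moves.
\begin{enumerate}
\item[(L)] If \(h_\varepsilon>0\), it subtracts \(1\) from
\(h_\varepsilon\) and adds \(m\) to \(h_{1-\varepsilon}\).
\item[(T)] If \(h_\varepsilon=0\), it performs the applicable transition of
\(M\), writes the number of this transition into \(h_\varepsilon\), and then
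replaces \(\varepsilon\) by \(1-\varepsilon\).
\end{enumerate}
A move changes each counter by at most \(m\). The new state and the changes
of the counters depend only on the old state and on which counters vanish.
The machines \(M\) and \(M^*\) halt on the same inputs.

\begin{lemma}
\label{lem:reversible}
A configuration of \(M^*\) has at most one predecessor, and it has none if
\(h_0=h_1=0\). For each \(\ell\), every sufficiently long sequence of
consecutive moves of \(M^*\), from any configuration, contains \(\ell\)
consecutive moves \textup{(L)}.
\end{lemma}

\begin{proof}
Consider a configuration with the state \((s,\varepsilon)\). If it results
from a move (L), then \(h_{1-\varepsilon}\geq m\). If it results from a move
(T), then \(1\leq h_{1-\varepsilon}<m\), and \(h_{1-\varepsilon}\) is the
number of the transition used. This proves the first assertion.

Suppose that a move (T) uses the transition \(j\) and is followed by exactly
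\(h\) moves (L) and another move (T). Then the next complete series of moves
(L) has length \(j+mh>h\). Thus the lengths of the series between successive
moves (T) strictly increase, and the second assertion follows.
\end{proof}

\subsection{The choice of constants}

Set
\[
Q=\bigl(\Z/3\Z\times S\times\{0,1\}\bigr)\cup\{*\}.
\]
The state \((i,s,\varepsilon)\) has level \(i\), and the state \(*\) has
level \(0\). In this section, \(q_1,\ldots,q_{d+2}\) denote distinct primes
greater than \(11\), one for each counter of \(M^*\). Choose distinct
positive integers
\[
u_{\sigma,k},\qquad\sigma\in Q,\quad k\in\{1,3\},
\]
coprime to \(165q_1\cdots q_{d+2}\), and let \(A\) be the set of these
integers. Let \(N\) be a power of \(q_1\cdots q_{d+2}\) that exceeds every
element of \(A\).

We use the following standard consequence of the estimates for linear forms
in \(p\)-adic logarithms.

\begin{theorem}[\cite{Yu}]
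\label{thm:yu}
Let \(p\) be a prime and let \(\alpha_1,\ldots,\alpha_r\) be nonzero
rational numbers. There is a constant \(C>0\) such that
\[
v_p(\alpha_1^{n_1}\cdots\alpha_r^{n_r}-1)\leq C\log B
\]
whenever \(B\geq3\), the integers \(n_j\) satisfy \(|n_j|\leq B\), and
\(\alpha_1^{n_1}\cdots\alpha_r^{n_r}\ne1\).
\end{theorem}

Fix a constant \(C\) that is valid for each \(p\in\{3,5,11\}\) and for the
list consisting of \(2,3,5,11\), the primes \(q_j\), and the numbers
\(-Nu/u'\) with \(u,u'\in A\). Then choose a multiple \(K\) of \(660\) and a
positive integer \(e_0\) such that
\begin{equation}
C\log(330Km)<K,\qquad C\log(Kme)<e\quad\text{for all }e\geq e_0.
\label{eq:constants}
\end{equation}
The numbers \(\theta_i\) are defined by \eqref{eq:theta} with this \(K\).

\begin{lemma}
\label{lem:estimate}
Let \(e\geq e_0\), \(n=165^e\), \(t\geq1\), and
\[
\lambda=\theta_i^{\,t}\,q_1^{Kn}\prod_{j=1}^{d+2}q_j^{Kn_j},
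\]
where the \(n_j\) are integers with \(|n_j|\leq mt\). Then
\(v_{p_i}(N\lambda u+u')<Kt\) for all \(u,u'\in A\).
\end{lemma}

\begin{proof}
Put \(p=p_i\). Since \(p\nmid u'\), we have
\[
v_p(N\lambda u+u')=v_p\bigl((-Nu/u')\lambda-1\bigr).
\]
The number \((-Nu/u')\lambda\) is negative, so Theorem~\ref{thm:yu} applies
with \(B=K(mt+n)\). If \(t\geq e\), then \(mt+n\leq m\cdot330^t\), and the
valuation is at most
\[
C\log(Km\cdot330^t)\leq Ct\log(330Km)<Kt.
\]

Let \(t<e\), and put \(\lambda'=\lambda q_1^{-Kn}\). The same argument with
\(B=Kmt\), together with \eqref{eq:constants}, gives
\[
v_p(N\lambda'u+u')\leq C\log(Kmt)<\min(Kt,e).
\]
Since \((p-1)p^{e-1}\) divides \(Kn\), we have
\(\lambda\equiv\lambda'\pmod{p^e}\). Hence replacing \(\lambda'\) by
\(\lambda\) does not change this valuation.
\end{proof}

\subsection{The construction}

Let \(e\geq e_0\) and \(n=165^e\). A pair \((\sigma,x)\), where \(\sigma\)
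has level \(i\), is a site if
\[
p_{i+1}\mid x,\qquad p_i\nmid x.
\]
A site with \(\sigma=(i,s,\varepsilon)\) \textit{carries} the configuration
of \(M^*\) whose state is \((s,\varepsilon)\) and whose \(j\)-th counter is
\(\lfloor v_{q_j}(x)/K\rfloor\). It is a cut site if \(s\) is the halting
state. Sites with the state \(*\) are not cut sites.

Set \(f_2(*,x)=(*,2x)\). Suppose that a site \(((i,s,\varepsilon),x)\) is
not a cut site and that \(p_{i-1}^K\mid x\). Let the move of \(M^*\) from
its configuration lead to the state \((s',\varepsilon')\) and add
\(\Delta_j\) to the \(j\)-th counter. Set
\[
f_2\bigl((i,s,\varepsilon),x\bigr)
=\Bigl((i,s',\varepsilon'),\ \theta_i\,x\prod_{j=1}^{d+2}q_j^{K\Delta_j}\Bigr).
\]
Finally, let \((\sigma,x)\) be any site of level \(i\) and let
\(k\in\{1,3\}\). If \(p_i^K\mid Nx+u_{\sigma,k}\), set
\[
f_k(\sigma,x)
=\bigl((i+1,s_0,0),\ \theta_{i+1}\,q_1^{Kn}(Nx+u_{\sigma,k})\bigr).
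\]
In all other cases the maps are undefined.

\begin{lemma}
\label{lem:machine-forest}
These data form an arithmetic forest. Every side child carries the initial
configuration of \(M^*\) on input \(n\). The number of families of edges
does not depend on \(e\).
\end{lemma}

\begin{proof}
A middle child is a site, and if its state is not \(*\), it carries the
successor of the configuration of its parent. For a site \((\sigma,x)\) of
level \(i\), the number \(Nx+u_{\sigma,k}\) is coprime to \(p_{i+1}\) and to
all the \(q_j\). Hence a side child is a site and carries the initial
configuration on input \(n\).

By Lemma~\ref{lem:reversible}, a side child is never a middle child, and a
middle child determines its parent. A side child determines the number
\(Nx+u_{\sigma,k}\). Division by \(N\) with remainder then recovers \(x\),
\(\sigma\), and \(k\). This gives (A2).

Condition (A1) holds with \(R=(165q_1\cdots q_{d+2})^K\). The sign condition
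follows from \(0<u_{\sigma,k}<N\). The cells, the cut sites, and the domains
of the maps do not depend on \(e\), and so neither does the number of
families.

In (A3), the multiplier \(\lambda\) has the form considered in
Lemma~\ref{lem:estimate}, where \(n_j\) is the total change of the \(j\)-th
counter in \(t-1\) moves. Thus \eqref{eq:valuations} follows from
\eqref{eq:theta}, and \eqref{eq:small} follows from that lemma.
\end{proof}

Denote the contour graph of this forest by \(\Gamma_e\).

\begin{proposition}
\label{prop:dichotomy}
If \(M\) halts on input \(165^e\), then the components of \(\Gamma_e\) are
finite and have bounded size. Otherwise, one of the components is a one-way
infinite path.
\end{proposition}

\begin{proof}
Suppose that \(M^*\) halts on input \(n=165^e\) after \(t_0\) moves, and put
\(v=K(t_0+1)\). Since \(\Gamma_e\) has valency at most \(2\), it suffices to
show that its paths have bounded length. Assume the contrary.

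By Lemmas~\ref{lem:key} and~\ref{lem:long-path}, there exist an arbitrarily
long chain and \(k\in\{1,3\}\) such that, for each term \(z\) of the chain,
a path leads from \((z,2k-1)\) to \((z,2k)\). Let \(i\) be the level of the
chain. If the chain is long enough, it contains consecutive terms
\[
(\sigma,\mu^tx),\qquad 0\leq t<11^{v+1},
\]
with a fixed state \(\sigma\) and a fixed \(\mu\equiv2\pmod{p_i^2}\). This
is clear for the state \(*\). For the other states, take a long series of
moves (L), which exists by Lemma~\ref{lem:reversible}.

By Lemma~\ref{lem:primitive}, one of these terms \(z=(\sigma,x')\) satisfies
\[
v_{p_i}(Nx'+u_{\sigma,k})=K(t_0+1).
\]
Then \(z'=f_k(z)\) is defined and begins a chain of \(t_0+1\) terms, since
the valuation at \(p_i\) drops by \(K\) at each term. These terms carry the
successive configurations of \(M^*\) on input \(n\), so the last one is a
cut site. But the path from \((z,2k-1)\) to \((z,2k)\) contains a path from
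\((z',0)\) to \((z',7)\). This contradicts Lemma~\ref{lem:contour}.

Now suppose that \(M^*\) does not halt on input \(n\). The site \(y=(*,5)\)
has no parent, and \(T(y)\) is infinite because it contains all the sites
\((*,5\cdot2^t)\). Every other site of \(T(y)\) carries a configuration of
the computation on input \(n\), so \(T(y)\) contains no cut sites. Hence
every vertex over \(T(y)\) except \((y,7)\) has an outgoing edge, which ends
over \(T(y)\). Follow the edges from \((y,0)\). This vertex has no incoming
edge, so no vertex is visited twice. By Lemma~\ref{lem:contour}, we never
reach \((y,7)\). Thus the component of \((y,0)\) is a one-way infinite path.
\end{proof}

\section{The main theorems}
\label{sec:main-result}

\begin{theorem}
\label{thm:burnside}
The group \(\CT(\Z)\) contains an infinite periodic subgroup generated by
three involutions, one of which is \(\tau_{0(2),1(2)}\). This subgroup lies
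in \(\CT_{\mathcal P}(\Z)\) for \(\mathcal P=\{3,5,7,11,13,17\}\).
\end{theorem}

\begin{proof}
Let \(\Gamma\) be the coloured graph of Section~\ref{sec:symmetric}, with
its vertices identified with integers by \eqref{eq:encoding}. Let
\(a=\tau_{0(2),1(2)}\), and extend \(b_0\) and \(b_1\) by the identity to
the integers that are not vertices. The colours are constant on the
families, so \(b_0\) and \(b_1\) are finite products of class transpositions
by Lemma~\ref{lem:families}. The moduli of these class transpositions have
no prime divisors greater than \(17\).

By Propositions~\ref{prop:palindromes} and~\ref{prop:periodicity}, the group
\(G=\langle a,b_0,b_1\rangle\) induces an infinite periodic group on the
vertices of \(\Gamma\). On the remaining integers it induces a group of
order~\(2\). Therefore, \(G\) is infinite and periodic.
\end{proof}

\begin{theorem}
\label{thm:order}
Let \(H\) be a recursively enumerable set of nonnegative integers. For every
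sufficiently large \(k\), there is an algorithm that, given \(j\geq0\),
produces class transpositions \(\tau_1,\ldots,\tau_k\) with the following
properties:
\begin{enumerate}
\item \(\tau_1=\tau_{0(2),1(2)}\), and \(\tau_2,\ldots,\tau_k\) have
pairwise disjoint supports;
\item if \(j\in H\), then the group \(\langle\tau_1,\ldots,\tau_k\rangle\)
is finite;
\item if \(j\notin H\), then \(\tau_1\tau_2\cdots\tau_k\) has an infinite
cycle on \(\Z\).
\end{enumerate}
\end{theorem}

\begin{proof}
The machine and the constants of Section~\ref{sec:machine} depend only on
\(H\) and are part of the algorithm. Given \(j\), put \(e=2^j(2e_0+1)\). By
\eqref{eq:halting}, the machine \(M\) halts on input \(165^e\) if and only
if \(j\in H\).

Let \(\tau_1=a\), and let \(\tau_2,\ldots,\tau_k\) be the class
transpositions corresponding to the families of edges of \(\Gamma_e\). They
are computable from \(e\) and have disjoint supports by
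Lemma~\ref{lem:families}. By Lemma~\ref{lem:machine-forest}, their number
does not depend on \(j\). Any larger value of \(k\) is obtained by
repeatedly splitting one of them according to the identity
\[
\tau_{r_1(m_1),r_2(m_2)}
=\tau_{r_1(2m_1),r_2(2m_2)}\,\tau_{(r_1+m_1)(2m_1),(r_2+m_2)(2m_2)}.
\]
This changes neither the product nor the orbits of the generated group.

The orbits of \(G=\langle\tau_1,\ldots,\tau_k\rangle\) are the components of
\(\Gamma_e\) and pairs of integers that are not vertices. If \(j\in H\),
then, by Proposition~\ref{prop:dichotomy}, all orbits have at most \(L\)
elements for some \(L\). A finitely generated group has only finitely many
homomorphisms to the symmetric group of degree \(L\). The kernels of these
homomorphisms of \(G\) have trivial intersection, so \(G\) is finite.

If \(j\notin H\), then \(\Gamma_e\) has a component that is a one-way
infinite path. The involutions \(a\) and \(b=\tau_2\cdots\tau_k\) exchange
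the ends of its alternate edges. Hence \(ab\) has an infinite cycle on this
component.
\end{proof}

\begin{corollary}
\label{cor:undecidable}
For every sufficiently large \(k\), each of the following properties of a
\(k\)-tuple of class transpositions is undecidable:
\begin{enumerate}
\item their product has finite order;
\item their product has only finite cycles;
\item they generate a finite group;
\item they generate a group with only finite orbits on \(\Z\).
\end{enumerate}
Moreover, the finite orders of products of \(k\) class transpositions are
not bounded by any computable function of the largest modulus of the
factors.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:order} to a set \(H\) that is not recursive. All four
properties hold if \(j\in H\), and all fail if \(j\notin H\).

A product of class transpositions is affine on each residue class modulo a
computable modulus, so one can test whether it is the identity. A computable
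bound for the finite orders would therefore decide property~(1).
\end{proof}

\begin{remark}
All moduli in the proof of Theorem~\ref{thm:order} have their odd prime
divisors in a finite set \(\mathcal P\) that does not depend on \(j\). The
group \(\CT_{\mathcal P}(\Z)\) is finitely generated \cite{K-Collatz}, and a
word representing \(\tau_1\cdots\tau_k\) in its generators can be found by
enumeration. Hence this group has a decidable word problem and an
undecidable order problem.
\end{remark}

The number \(k\) given by our proof is very large. The following example
shows that the finiteness of the set of orders, proved in \cite{I} for two
factors, is lost already for three.

\begin{example}
For \(n\geq2\), consider the involutions
\[
a_n=\tau_{0(2n),1(2n)}\,\tau_{0(2),1(2)},\qquad
b=\tau_{1(2),2(2n+2)}.
\]
The first exchanges \(2t\) and \(2t+1\) when \(n\nmid t\) and fixes the other
integers. The second exchanges \(2t+1\) and \(2t'\), where
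\(t'=(n+1)t+1\equiv t+1\pmod n\). Thus the orbits of \(\langle a_n,b\rangle\)
are paths with at most \(2n\) vertices, and the orbit of \(1\) has exactly
\(2n\) vertices. The product \(a_nb\) acts on each of these paths as a single
cycle. Its order is therefore finite and divisible by \(2n\).
\end{example}

\begin{question}
What is the least \(k\) for which it is undecidable whether a product of
\(k\) class transpositions has finite order?
\end{question}

\begin{question}
Does \(\CT_{\{3\}}(\Z)\) contain a finitely generated infinite periodic
subgroup? Is its order problem decidable?
\end{question}

\end{document}
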